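\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\V}{Vert}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbf{Z}}

\title{Chirally cosmetic surgeries along slopes of opposite signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that if surgeries on a nontrivial knot in $S^3$ along slopes $r>0>r'$ are orientation-reversingly homeomorphic, then $r'=-r$. This confirms a conjecture of Ichihara, Ito, and Saito. The proof uses Heegaard Floer homology to bound a difference of Dedekind sums from below, and a descent on lattice point configurations to bound it from above. As an application, a knot with nonzero $\tau$, $\epsilon$, or $v_3$ has no chirally cosmetic surgeries at all, unless it or its mirror is an L-space knot.
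\end{abstract}

\section{Introduction}

Write $S^3_r(K)$ for the result of Dehn surgery along the slope $r$ on a knot $K\subset S^3$, and $\cong$ for orientation-preserving homeomorphism. Two distinct slopes $r,r'$ are \textit{purely cosmetic} if $S^3_r(K)\cong S^3_{r'}(K)$, and \textit{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$.

Purely cosmetic slopes on a nontrivial knot satisfy $r'=-r$ by work of Ni and Wu \cite{NW}. They were restricted further by Hanselman \cite{Hans}, and a proof that they do not exist has been announced in \cite{OAI}. Chirally cosmetic slopes do exist. An amphichiral knot has the pairs $\{r,-r\}$, and the $(2,n)$-torus knots have pairs of slopes of the same sign \cite{IIS1}. These were conjectured to be the only examples until Ren \cite{Ren} constructed chiral hyperbolic knots with chirally cosmetic slopes $\pm\frac1q$. Pairs of the same sign are confined to a small class of knots:

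\begin{thm}[Theorem 9.8 of \cite{OSzRat}]\label{thm:OS}
If $S^3_r(K)\cong\pm S^3_{r'}(K)$ with $r\neq r'$, then $r$ and $r'$ have opposite signs or $S^3_r(K)$ is an L-space.
\end{thm}

For opposite signs, Ichihara, Ito, and Saito conjectured a positive answer to the following question \cite[Conjecture 2(iii)]{IIS2}, which Ren's examples leave open.

\begin{ques}\label{ques}
Must a chirally cosmetic pair of slopes of opposite signs on a nontrivial knot have the form $\{r,-r\}$?
\end{ques}

They obtained constraints from finite type invariants and the rank of $\widehat{HF}$. Independently, Varvarezos \cite[Theorem 1.4]{Var} showed that if $\tau(K)=g(K)>0$ and $S^3_{p/q}(K)\cong-S^3_{-p/q'}(K)$ with $p,q,q'>0$, then
\[
\tfrac pq\le 2g(K)-1\qquad\text{and}\qquad 2p=(\V(K)+2g(K)-1)(q-q'),
\]
where $\V(K)$ is an invariant of the knot Floer complex. This leaves infinitely many candidate pairs for each knot. Further arguments have eliminated them for L-space knots and alternating odd pretzel knots \cite{Var}, for positive $2$-bridge knots \cite{HLTZ,Ito2}, and for special alternating knots with sufficiently many twist regions \cite{Ito3}. Our main result answers Question \ref{ques} for all knots.

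\begin{thm}\label{thm:main}
Let $K$ be a nontrivial knot. If $S^3_r(K)\cong-S^3_{r'}(K)$ with $r>0>r'$, then $r'=-r$ and $\epsilon(K)=\tau(K)=0$.
\end{thm}

In particular, the candidate pairs in Varvarezos's theorem never occur. The conclusion on slopes is optimal, since every pair $\{r,-r\}$ occurs for amphichiral knots. By Ren's examples, one cannot also conclude that $K$ is amphichiral.

Together with Theorem \ref{thm:OS} and a result of Ito on the order three finite type invariant $v_3$, this gives:

\begin{cor}\label{cor:main}
Suppose that one of $\tau(K)$, $\epsilon(K)$, $v_3(K)$ is nonzero. Then $K$ has no chirally cosmetic slopes of opposite signs. If moreover neither $K$ nor its mirror is an L-space knot, then $K$ has no chirally cosmetic surgeries.
\end{cor}

Section \ref{sec:app} applies this to alternating knots, strongly quasipositive knots, and Whitehead doubles. We do not classify same-sign pairs on L-space knots, nor the knots admitting a pair $\{r,-r\}$.

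The proof begins as in \cite{NW}, by comparing correction terms with those of lens spaces; Rasmussen \cite{Ras} used Dedekind sums in this way to study lens space surgeries. The rank computation in Lemma \ref{lem:lower} is that of \cite{IIS2,Var}. The main new ingredient is an upper bound for a difference of Dedekind sums (Theorem \ref{thm:arith}), which is proved in the final section.

\section{Obstructions from Heegaard Floer Homology}

\subsection{Surgery formulae and Dedekind sums}

We work over $\Z/2\Z$. Let $K$ be a nontrivial knot with mirror $\overline K$, and put $\eta=2\tau(K)-\epsilon(K)$. This is odd unless $\epsilon(K)=0$, in which case $\tau(K)=\eta=0$ \cite{Hom}. For coprime $p>0$ and $q\ne0$,
\begin{equation}\label{eq:rk}
\rk\widehat{HF}(S^3_{p/q}(K))=|p-q\eta|+|q|\V(K);
\end{equation}
see \cite{OSzRat,Hans}, or \cite[\S2.1]{Var} for this notation. The rank is at least $p$ and is congruent to $p$ modulo $2$. Hence $B=\frac12(\V(K)+|\eta|)$ is an integer and $B\ge|\eta|$. Also $\V(K)>0$, since otherwise both $S^3_{\pm1}(K)$ would be L-spaces, which happens only for the unknot.

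Now let $q>0$. The Spin$^c$ structures of $S^3_{p/q}(K)$ and of $L(p,q)=S^3_{p/q}(U)$ are labelled by $i\in\Z/p\Z$, in such a way that adding $1$ is the action of a generator of $H^2$ \cite[\S\S4, 7]{OSzRat}. Associated to $K$ is a nonincreasing sequence of integers $V_0\ge V_1\ge\cdots$, eventually zero. By \cite[Proposition 1.6]{NW},
\begin{equation}\label{eq:d}
d(S^3_{p/q}(K),i)=d(L(p,q),i)-2v(i),\qquad v(i)=\max_{j\equiv i\ (p)}V_{|\lfloor j/q\rfloor|}.
\end{equation}
The recursion of \cite[Proposition 4.8]{OSzAb} and the formulae of \cite[\S3.1]{NW} give, for $0\le i<p$,
\begin{equation}\label{eq:lens}
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}p,\qquad \sum_i d(L(p,q),i)=p\,s(q,p),
\end{equation}
where $s(q,p)$ is the Dedekind sum. (If $q>p$, we may use the labelling of $L(p,q\bmod p)$, since $v$ is then constant.) There is also an integer $T(K)$ such that
\begin{equation}\label{eq:red}
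\dim HF_{\rm red}(S^3_{p/q}(K))=q\,T(K)-\sum_i v(i)
\end{equation}
\cite[Corollary 3.6]{NZ}, and $\dim HF_{\rm red}(S^3_{-1/n}(K))=nT(K)+O(1)$ as $n\to\infty$ \cite[\S3.2]{Gai}. In particular $T(\overline K)=T(K)$. For a homology sphere, $\rk\widehat{HF}\le1+2\dim HF_{\rm red}$. Applying this to $S^3_{1/n}(K)$ and letting $n\to\infty$ gives $T(K)\ge B$.

We use the following properties of Dedekind sums \cite{RG}. The sum $s(h,n)$ is odd in $h$, depends only on $h^{\pm1}\bmod n$, and satisfies $|12s(h,n)|\le n-3+\frac2n$. For pairwise coprime positive $h,k,n$, with inverses taken modulo the second argument,
\begin{equation}\label{eq:rad}
s(hk^{-1},n)+s(kn^{-1},h)+s(nh^{-1},k)=-\frac14+\frac{h^2+k^2+n^2}{12hkn}.
\end{equation}
The case $k=1$ is the usual reciprocity law.

Fix $q>q'\ge1$ and put $\delta=q-q'$. For $p$ prime to $qq'$, define
\[
D(p)=\frac p2\big(s(q,p)-s(q',p)\big),\qquad E(p)=\frac{24D(p)}p .
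\]
Reciprocity gives
\begin{equation}\label{eq:E}
\begin{gathered}
E(p)=\vartheta(p)-\delta\varphi(p),\quad\text{where}\\
\vartheta(p)=12s(p,q')-12s(p,q),\qquad \varphi(p)=\frac{p^2+1-qq'}{pqq'}.
\end{gathered}
\end{equation}

\subsection{The main obstruction}

In the three lemmas of this subsection we assume that
\[
Y=S^3_{p/q}(K)\cong-S^3_{-p/q'}(K)=S^3_{p/q'}(\overline K),\qquad q>q'\geq1.
\]

\begin{lem}\label{lem:lower}
We have $\eta>0$ and $D(p)\ge\delta B=\min(p,q\eta)$. In particular, $D(p)\ge\min(p,q)$ and $p\geq3$.
\end{lem}
\begin{proof}
By \eqref{eq:rk}, $|p-q\eta|+q\V(K)=|p+q'\eta|+q'\V(K)$. If $\eta\le0$, the left side is larger, so $\eta>0$. The equation then rearranges to $\delta B=\min(p,q\eta)$.

Let $v'$ be the function in \eqref{eq:d} for $\overline K$ and $p/q'$. Summing the correction terms of $Y$ in two ways gives $D(p)=\sum v-\sum v'$. By \eqref{eq:red}, this equals $\delta T(K)\ge\delta B$. Finally, $D(1)=D(2)=0$.
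\end{proof}

\begin{lem}\label{lem:five}
We have $q'\ge5$.
\end{lem}
\begin{proof}
Suppose $q'\le4$, and put $z=\delta p/(qq')$. Using \eqref{eq:E}, the inequality $D(p)\ge\delta$, and the bound on Dedekind sums, we get
\begin{equation}\label{eq:small}
z+\frac{23D(p)}p\le\vartheta(p)<\delta+3.
\end{equation}

First suppose $B>\eta$. We claim that $q\delta\le q'p$. If $\delta B=q\eta\le p$, then $\delta/q'=\eta/(B-\eta)\le p/q$. If $\delta B=p<q\eta$, then $p>\delta(p/q+1)$, which also gives the claim.

If $p<q$, it follows that $\delta<4$, while $D(p)\ge p$. This contradicts \eqref{eq:small}. If $p\ge q$, then $D(p)\geq q$, so the left side of \eqref{eq:small} is at least $z+23\delta/(4z)$. For $\delta\le16$ this is at least $\sqrt{23\delta}\ge\delta+3$. For $\delta>16$ we have $\delta\le\delta^2/16\le z<\delta+3$, so $23\delta/(4z)>3$. Both contradict \eqref{eq:small}.

Now suppose $B=\eta$. Since $\delta<q$, we have $p=\delta\eta\le D(p)$. Then \eqref{eq:small} gives $\delta>20$, so $z\ge5\delta\eta/24$. This excludes $\eta\ge5$. If $\eta=1$, then $q\equiv q'\pmod p$ and $D(p)=0$, which is impossible. If $\eta=3$, then $p\equiv-3q'\pmod q$, and reciprocity gives $12s(3q',q)<q/(3q')+3q'$. Hence $\vartheta(p)<q/(3q')+14<z+23$, again contradicting \eqref{eq:small}.
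\end{proof}

We next use the individual correction terms. For $x\ge1$ put
\[
I_x=\{-\tfrac{x-1}2,-\tfrac{x-3}2,\dots,\tfrac{x-1}2\},\qquad [x]_t=\sum_{m\in I_x}t^m .
\]
Call a pair $(p,x)$ of positive integers \textit{solvable} if $x^2qq'\equiv1\pmod p$ and there are symmetric Laurent polynomials $A,A'\in\Z[t^{\pm1}]$ with $A(1)=A'(1)=1$ and
\begin{equation}\label{eq:solv}
A(t^{qx})[x]_{t^{qx}}=A'(t)[x]_t\quad\text{in }\Z[t]/(t^p-1),
\end{equation}
whose top degrees satisfy $q(2\deg A-1)<p$ and $q'(2\deg A'-1)<p$. When $x$ is even, $p$ is odd, so half-integer exponents make sense modulo $p$.

\begin{lem}\label{lem:solv}
The pair $(p,x)$ is solvable for some $x$.
\end{lem}
\begin{proof}
Identify Spin$^c(Y)$ with $G=H^2(Y)$, written multiplicatively. Put $F=\frac12\sum_{\mathfrak s}d(Y,\mathfrak s)\,\mathfrak s\in\mathbf Q[G]$, and let $N$ be the sum of the elements of $G$. The first surgery description labels Spin$^c(Y)$ as $\lambda u^i$, with $u$ a generator. Put $\mu=u^q$.

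The function $v$ is a constant plus the sum, over $s\geq0$ with $(2s+1)q<p$, of $V_s-V_{s+1}$ times the indicator function of $\{-sq,\dots,(s+1)q-1\}$. So \eqref{eq:d} and \eqref{eq:lens} give
\[
(1-u)(1-\mu)F=\tfrac1pN-\lambda\mu A(\mu),
\]
where
\[
A(t)=1+\sum_{(2s+1)q<p}(V_s-V_{s+1})(t^{s+1}+t^{-s-1}-t^s-t^{-s}).
\]
The second description gives the same identity with $u'$, $\mu'=u'^{q'}$, $\lambda'$, and $A'$. Both polynomials satisfy the required degree bounds.

Write $u'=\mu^x$ and $u=\mu'^{x'}$ with $1\le x,x'\le p$. Computing $(1-u)(1-u')F$ in two ways,
\[
\tfrac xpN-\lambda\mu A(\mu)\sum_{j=0}^{x-1}\mu^j=\tfrac{x'}pN-\lambda'\mu'A'(\mu')\sum_{j=0}^{x'-1}\mu'^j .
\]
Integrality forces $x=x'$. Hence $x^2qq'\equiv1\pmod p$ and $\mu=\mu'^{qx}$. With $t=\mu'$, we obtain \eqref{eq:solv} up to a factor $\lambda_0\in G$.

Both sides of \eqref{eq:solv} are invariant under inversion, so they are invariant under multiplication by $\lambda_0^2$. The order of $\lambda_0^2$ then divides both $p$ and the coefficient sum $x$, so $\lambda_0^2=1$. If $\lambda_0\ne1$, then $p$ is even and $x$ is odd. By symmetry, each side of \eqref{eq:solv} then has an odd coefficient at $1$ and an even coefficient at $\lambda_0$, which is impossible. Thus $\lambda_0=1$.
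\end{proof}

The following purely arithmetic statement is proved in Section \ref{sec:ded}.

\begin{thm}\label{thm:arith}
If $q>q'\ge5$ and $(p,x)$ is solvable, then $D(p)<\min(p,q)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Comparing first homology, we may write $r=p/q$ and $r'=-p/q'$ in lowest terms. If $q\ne q'$, then after mirroring $K$ we may assume $q>q'$. Lemmas \ref{lem:five} and \ref{lem:solv} allow us to apply Theorem \ref{thm:arith}, which contradicts Lemma \ref{lem:lower}. So $q=q'$. Now \eqref{eq:rk} gives $|p-q\eta|=|p+q\eta|$, so $\eta=0$ and $\epsilon(K)=\tau(K)=0$.
\end{proof}

\subsection{Combining other obstructions}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Ito \cite[Corollary 1.3]{Ito} showed that $S^3_r(K)\cong-S^3_{-r}(K)$ with $r\neq0,\infty$ implies $v_3(K)=0$. So the first assertion follows from Theorem \ref{thm:main}. The slope $0$ is not part of a cosmetic pair for homological reasons, and neither is $\infty$ by \cite{GL}. The second assertion therefore follows from Theorem \ref{thm:OS}.
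\end{proof}

\section{Applications}\label{sec:app}

\subsection{Alternating and strongly quasipositive knots}

\begin{cor}
The following knots have no chirally cosmetic surgeries:
\begin{enumerate}
\item alternating knots with nonzero signature or nonzero $v_3$, other than the $(2,n)$-torus knots;
\item nontrivial strongly quasipositive knots which are not L-space knots.
\end{enumerate}
\end{cor}
\begin{proof}
An alternating knot has $\tau=-\sigma/2$ \cite{OSzAlt}, and has a nontrivial L-space surgery only if it is a $(2,n)$-torus knot \cite{OSzLens}. A nontrivial strongly quasipositive knot has $\tau=g>0$ \cite{Liv}, so its mirror is not an L-space knot. Apply Corollary \ref{cor:main}.
\end{proof}

Part (1) covers all nontrivial special alternating knots other than the $(2,n)$-torus knots. It therefore includes the families treated in \cite{HLTZ,Ito2,Ito3} and the pretzel knots of \cite{Var}.

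\subsection{Whitehead doubles}

Let $D_+(K,n)$ be the $n$-framed positive Whitehead double of $K$, and let $a_2(K)$ be the coefficient of $z^2$ in the Conway polynomial.

\begin{cor}
If $n<2\tau(K)$ or $n^2-n\ne4a_2(K)$, then $D_+(K,n)$ has no chirally cosmetic surgeries unless it is a trefoil.
\end{cor}
\begin{proof}
The first condition gives $\tau(D_+(K,n))=1$ \cite{Hed}. The invariant $v_3(D_+(K,n))$ is a nonzero multiple of $n^2-n-4a_2(K)$ \cite[Proposition 5.1]{IW}. The only genus one knots with nontrivial L-space surgeries are the trefoils \cite{Ghi}. Apply Corollary \ref{cor:main}.
\end{proof}

\section{Dedekind sums}\label{sec:ded}

In this section we prove Theorem \ref{thm:arith}. Throughout, $q>q'\ge5$ are fixed. We shall pass from one solvable pair to another with smaller modulus, and then analyse the pairs at which this process stops.

\subsection{Descent}

Suppose $x^2qq'=pk+1$, and put $H=\Z+\frac{x-1}2$. For a point $(m,a)\in H^2$ define
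\[
m'=qxm-pa,\qquad b=km-q'xa .
\]
Then $m',b\in H$, and
\[
m=q'xm'-pb,\qquad a=km'-qxb .
\]
The residues of $m$ and $b$ modulo $x$ determine each other, and we call either one the \textit{$m$-class} of the point. Likewise the residues of $a$ and $m'$ determine each other, and define its \textit{$a$-class}. The \textit{box} is the set of points with
\[
q(2|m|-x)<p,\qquad q'(2|m'|-x)<p .
\]
A \textit{weight} is an even function $f:H^2\to\Z$, supported in the box, whose sum over each $m$-class and over each $a$-class is $1$.

\begin{lem}\label{lem:weight}
If a weight exists, then $(p,x)$ is solvable. The converse holds if $2x\le p$.
\end{lem}
\begin{proof}
Given a weight, $\sum f\,t^m-[x]_t$ is divisible by $t^x-1$. So $\sum f\,t^m=A(t)[x]_t$, and similarly $\sum f\,t^{m'}=A'(t)[x]_t$, with $A,A'$ symmetric and $A(1)=A'(1)=1$. The box gives the degree bounds, and $m'\equiv qxm\pmod p$ gives \eqref{eq:solv}.

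Conversely, if $2x\le p$, the degree bounds show that the exponents of $A[x]_t$ are distinct modulo $p$, as are those of $A'[x]_t$. So \eqref{eq:solv} pairs each term $t^m$ of the first with a term $t^{m'}$ of the second having the same coefficient, where $m'\equiv qxm\pmod p$. Then $a=(qxm-m')/p$ lies in $H$, and we let $f(m,a)$ be this coefficient.
\end{proof}

\begin{lem}\label{lem:dual}
Solvability of $(p,x)$ depends only on $\pm x\bmod p$. If $(p,x)$ is solvable and $2x\le p$, then $(k,x)$ is solvable.
\end{lem}
\begin{proof}
Let $N=1+t+\dots+t^{p-1}$. Put $\iota=1$ for odd $p$ and $\iota=t^{p/2}$ for even $p$. Modulo $t^p-1$ we have $[x+p]_t=N+\iota[x]_t$ and, for $x<p$, $[p-x]_t=N-\iota[x]_t$. Both $N$ and $\iota$ are fixed by $t\mapsto t^{qx}$. This proves the first assertion.

For the second, take a weight $f$. In the box,
\[
2p|a|\le2qx|m|+2|m'|\le x(qx+p-1)+x+\frac{p-1}{q'} ,
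\]
so $q'(2|a|-x)\le k+1$. Similarly $q(2|b|-x)\le k+1$. Neither left side can equal $k$, since $k$ is prime to $qq'$. The value $k+1$ occurs only at points $\pm z$, where $z$ has
\[
(m,m')=\left(\tfrac{x+n}2,-\tfrac{x+n'}2\right),\qquad qn=q'n'=p-1 .
\]

Suppose such a point $z$ exists. The vector $e$ with $(m,a)=(x,(k+1)/q')$ is then integral, and $z-e$ has $(m,m')=(\frac{n-x}2,\frac{n'-x}2)$. So $z-e$ lies in the box, in the $m$-class of $z$ and the $a$-class of $-z$. Moving the value of $f$ from $\pm z$ to $\pm(z-e)$ produces a weight vanishing at $\pm z$.

We may therefore assume $q(2|b|-x)<k$ and $q'(2|a|-x)<k$ on the support of $f$. Taking $(b,m',-a,-m)$ as the coordinates $(m,a,m',b)$ for the pair $(k,x)$ makes $f$ a weight for that pair.
\end{proof}

Since $pk\equiv-1$ modulo $q$ and modulo $q'$, we have $\vartheta(k)=-\vartheta(p)$. So \eqref{eq:E} gives
\begin{equation}\label{eq:dual}
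E(p)+E(k)=-\delta(x^2-1)\left(\frac1p+\frac1k\right).
\end{equation}

\subsection{Reduced pairs}

Call a solvable pair $(P,x)$ \textit{reduced} if $2\le x\le P/2$ and $Q=(x^2qq'-1)/P$ is at least $P$. We show that the box of a reduced pair contains a long progression through the origin.

\begin{lem}\label{lem:line}
If $(P,x)$ is reduced, there are coprime integers $\alpha\geq1$ and $a$, both prime to $x$, such that $t(\alpha,a)$ lies in the box for every $t\in I_x$. Moreover, $\alpha=1$ or $(x,\alpha)\in\{(2,3),(3,2),(5,2)\}$.
\end{lem}
\begin{proof}
Put $\omega=qx/P$. Then $\omega>1$, because $x^2qq'>P^2$. Let $n'$ be the largest odd integer with $q'n'<P$, and put $W=x+n'$ and $J=W/P$. The second inequality defining the box reads $|m'|\le W/2$, or $|\omega m-a|\le J/2$. From $2x\le P-1$ and $5n'\le P-1$ we get
\begin{equation}\label{eq:J}
\begin{gathered}
J<\tfrac7{10},\qquad J<\tfrac15+\tfrac xP\le\tfrac15+\tfrac\omega6,\\
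J\ge\tfrac23\ \Longrightarrow\ P\ge21\text{ and }x\ge10 .
\end{gathered}
\end{equation}

\medskip\noindent\textit{Step 1: a matching.}
Each \textit{column} (value of $m$) contains at most one point of the box, and $|m|<x$ in the box. So each $m$-class contains at most two points of the box.

Form the bipartite graph whose vertices are the $m$-classes and the $a$-classes, and whose edges are the points of the box. Summing a weight shows that each component has equally many vertices of the two kinds. Regard each $m$-class as an edge or loop on the set of $a$-classes. Each component then has as many edges as vertices, so it can be oriented with all in-degrees $1$. This gives a \textit{matching}: a set $S$ of $x$ points of the box meeting every class once.

Choose $S$ so that the odd integer $n=\max_S(2|m|-x)\ge-1$ is minimal. Then
\[
6n\le P-1,\qquad \omega n<x .
\]
Put $c=x-n-1\ge0$. The $c$ columns with $|m|\le\frac{c-1}2$ are the only representatives of their classes with $|m|\le\frac{x+n}2$, so each contains a point of $S$. We call these points the \textit{core}.

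If $x=2$, take $(\alpha,a)$ to be the primitive vector in the direction of a point of $S$ or of its negative. If $x=3$, the core contains the origin, and we do the same with either other point of $S$. This proves the lemma for $x\le 3$, so assume $x\ge4$.

Let $h$ be the integer nearest to $\omega$ if $x$ is odd, and the nearest odd integer if $x$ is even. Put $\xi=\omega-h$ and $y=P\xi=qx-hP$, which is prime to $P$. Say that $(m,a)$ lies on \textit{line} $i=a-hm\in\Z$. Then $m'=ym-Pi$, and points of the box satisfy $|\xi m-i|\le J/2$. If $c\ge2$, the innermost nonzero columns show that
\begin{equation}\label{eq:xi}
|\xi|\le J\quad(x\text{ even}),\qquad |\xi|\le J/2\quad(x\text{ odd}).
\end{equation}

\medskip\noindent\textit{Step 2: the core lies on line $0$.}
Suppose not. Then $c\ge4$, and two adjacent core points lie on different lines, so $|\xi|\ge1-J$. By \eqref{eq:xi}, $J\geq\frac12$, and the distance $y_0$ from $y$ to $P\Z$ is at least $P-W>\frac3{10}P$. Let $j=3$ if $y_0<\frac25P$ and $c\ge5$, and let $j=2$ otherwise. If $x$ is odd, then $j=3$ by \eqref{eq:xi}. Put $\theta=jy_0-P\ne0$. We claim that
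\begin{equation}\label{eq:gap}
j(P-W)+|\theta|(c-2j+1)\le P .
\end{equation}

For $c=4$, this follows from the columns $\frac12$ and $\frac32$, which give $|y|\le W$ and $2P-3|y|\le W$. For $c\ge5$ we have $|\theta|\le P/5<P-W$. In $\mathbf R/P\Z$, the $m'$-values of the core form a progression of $c$ terms with step $\pm y_0$, avoiding an open arc of length $P-W$. Its $j$ subprogressions of step $\pm\theta$ cannot jump over this arc. Together they sweep out a set containing $j$ equally spaced arcs of length $|\theta|(c-2j+1)/j$. This proves \eqref{eq:gap}.

If $j=3$, then \eqref{eq:gap} gives $J\ge\frac23$, so $P\ge21$. It also gives
\[
2P\le2x+3n'+n+6\le\tfrac{53}{30}(P-1)+6,
\]
so $P\le18$, a contradiction. Thus $j=2$, $x$ is even, and $P$ and $\theta$ are odd.

If $|\theta|=1$, then $|y|=(P\pm1)/2$, and every point of $S$ has
\[
|m'|\ge\frac P4-\frac{|m|}2\ge\frac{P-x-n}4>\frac12 .
\]
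The point of $S$ with $m'\equiv\frac12\pmod x$ therefore has $|m'|\ge x-\frac12$, so $n'\ge x-1$. Then $5n'<P\le2W\le4n'+2$, which forces $x\le2$, a contradiction.

If $|\theta|\ge3$, then \eqref{eq:gap} gives $P\le2n+2n'+11-c\le2n+2n'+7$. On the other hand, $P$ is at least $2x+1\geq2n+11$, at least $5n'+1$, and at least $6n+1$. These inequalities force $n=n'=3$, $P=19$, and $c=4$. Then $x=8$ and $q=6$, so $y_0=9$ and $|\theta|=1$, a contradiction.

\medskip
We have shown that $|\xi|(c-1)\le J$. It follows that $\gcd(h,x)=1$. Indeed, a common factor would be odd, so $h\ge3$, $\omega\geq2$, and $c>\frac x2-1$. The core points have distinct $a=hm$ modulo $x$, so $c\le\frac x3$. Thus $x<6$, and the only candidate, $x=5$, has no such $c$.

If $|\xi|(x-1)\le J$, then $(\alpha,a)=(1,h)$ proves the lemma. So assume from now on that $|\xi|(x-1)>J$. In particular, $n\ge1$.

\medskip\noindent\textit{Step 3: the case $h\ge2$.}
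If $c\le1$, then $\omega<x/n$ forces $x=5$, $n=3$, and $\frac32\le\omega<\frac53$. Here $J<\frac12$, so column $1$ misses the box and column $4$ meets it, necessarily at $(4,6)$. Then $(\alpha,a)=(2,3)$ works. So let $c\ge2$.

After replacing $S$ by $-S$ if necessary, $S$ has a point in a column $m_1=\frac{x\pm1}2$. If $n=1$, we may take $m_1=\frac{x+1}2$ by minimality of $n$. This point lies on a line $i\ne0$, where $i$ has the sign of $\xi$. Its $a$-class is not used by the core, so $hm_1+i\equiv hm_2\pmod x$ for some $m_2\in H$ with $|2m_2-x|\le n$. Hence
\begin{equation}\label{eq:cong}
h\ell+i\equiv0\pmod x,\qquad \ell=m_1-m_2,\qquad|\ell|\le\tfrac{n+1}2 .
\end{equation}

We claim that $|i|=1$. Otherwise $|\xi|(x+1)\ge4-J$, so
\[
R:=\frac{x+1}{c-1}\ge\frac{4-J}J .
\]
If $x\ge2n+1$ and $x\ge6$, then $R\le\frac{14}3<\frac{33}7<\frac{4-J}J$. If $x\geq 2n+1$ and $x\le5$, then $R\le5$ and $J<\frac23$, again a contradiction. If $x\le2n$, then $\omega<2$, so $x$ is odd, $h=2$, $c\ge3$, $x\ge9$, and $J<\frac8{15}$. By \eqref{eq:xi}, $\omega>\frac{26}{15}$. Thus $c-1>\frac{11}{26}x-2$, which gives $R<\frac{13}2<\frac{4-J}J$. This proves the claim.

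Since $h\ge2$, \eqref{eq:cong} now gives $h(n+1)/2\ge x-1$. For $h=2$ this contradicts $c\ge2$. For $h,n\ge3$ it contradicts
\[
x-1>(h-1)n\ge h(n+1)/2 .
\]
The first inequality here follows from $x>\omega n$, using $|\xi|\le\frac12$ when $x$ is odd and parity when $x$ is even. So $n=1$ and $\ell=1$. As $\omega<x$, \eqref{eq:cong} forces $i=1$ and $h=x-1$. We are left with
\[
y>0,\quad y\equiv P\pmod x,\quad (x-3)y\le W,\quad |(x+1)y-2P|\le W .
\]
These imply $(x-3)P\le(x-1)W$, so $(4x-14)P<5x(x-1)$. Since $P\ge2x+1$, we get $x\le6$.
\begin{itemize}
\item If $x=6$, then $P=13$ and $W\le7$, contradicting $3P\le5W$.
\item If $x=5$, then $11\le P\le16$, with $W\le6$ for $P\le15$ and $W\le8$ for $P=16$. The inequalities leave $(P,y)=(11,3),(12,3),(16,4)$, and none of these has $y\equiv P\pmod 5$.
\item If $x=4$, then $P$ is odd and $9\le P\le29$. We have $W\le5$, $7$, or $9$ according as $P\le15$, $17\le P\le25$, or $P\geq27$. The conditions leave $(P,y,q)=(13,5,11)$ and $(19,7,16)$. But $16qq'\equiv1\pmod P$ then gives $q'\equiv2\pmod{13}$ or $q'\equiv17\pmod{19}$, contradicting $5\le q'<q$.
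\end{itemize}

\medskip\noindent\textit{Step 4: the case $h=1$.}
Here $\xi>0$ and $J<\frac{11}{30}+\frac\xi6$. If $x$ is odd, then $\xi\le\frac12$. If $x$ is even and $c\ge2$, then $\xi\le J<0.44$. If $c=0$, then $\xi<\frac1n\le\frac13$. In all cases $\xi\le\frac12$ and $J<0.45$. In particular $J+\xi<1$, so points of the box in adjacent columns lie on the same line.

Let $m_0$ be the least positive element of $H$ with $\xi m_0>J/2$, and put $U=\{m\in H:|m|<m_0\}$. Then $\frac{c+1}2\le m_0\le\frac{x-1}2$, and the columns $\pm m_0$ miss the box.

For $\frac{c+1}2\le m\le\frac{x-1}2$, a point of the box in column $m-x$ lies on a line $-I$ with $I\geq0$, and has $a\equiv m-I\pmod x$. Put $L=x/\omega>n$, so that $\xi L=x-L<c+1$. Then
\[
I<\frac{\xi(x+L)}2+\frac J2<c+1+\frac{\xi(c+1)+J}2\le c+1+\xi+J ,
\]
so $I\le c+1$. For $m=m_0$ we also have $I\ge1$.

If $m_0>\frac{c+1}2$, it follows that $S$ matches every $m$-class in $U\cup\{m_0\}$ to an $a$-class in $U$, which is impossible. So $m_0=\frac{c+1}2$, and the core uses all the $a$-classes in $U$. The $m$-classes $\pm m_0$ must then be matched to the $a$-classes $\mp m_0$, with $I=c+1$. That is,
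\begin{equation}\label{eq:swap}
|\xi(x-m_0)-(c+1)|\le J/2 .
\end{equation}
Since $\xi\le\frac12$, this implies $n\ge3$, so $m_0+1\le\frac{x-1}2$.

A point of the box in column $m_0+1-x$ would lie on line $-(c+1)$. Its $a$-class would be $1-m_0$, which is already used. So column $m_0+1$ meets the box, and
\[
\xi(m_0+1)\ge1-J/2 .
\]
This is impossible for $c=0$, where $\xi<\frac13$. It is impossible for $c\ge3$, where $\xi(m_0+1)\le3\xi(m_0-1)\le\frac32J$. If $c=1$, then $\xi>0.38$, so \eqref{eq:swap} forces $x=5$ and puts $(4,6)$ in the box. Then $(\alpha,a)=(2,3)$ works.

Finally let $c=2$. Then $0.312<\xi\le J<0.44$, and \eqref{eq:swap} gives $x=8$ or $x=10$.

If $x=8$, then \eqref{eq:swap} and $\xi\le J$ give $J\ge\frac37$. But $P=8q/(1+\xi)>33$ is odd, so $J<\frac15+\frac8{35}=\frac37$.

If $x=10$, a point of the box in column $-\frac{13}2$ would have $a$-class $\frac32$ or $\frac12$, and both are already used. So column $\frac72$ meets the box, on line $1$. Together with \eqref{eq:swap}, this gives $7y-2P\le W$ and $6P-17y\le W$. The integer $\theta=3y-P=30q-4P$ is even and nonzero, and the two inequalities say that $7\theta$ and $-17\theta$ are at most $3W-P$. Thus $3W-P\ge14$. But $P>6n=42$, so $3W-P<30-\frac25P<14$. This contradiction completes the proof.
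\end{proof}

The progression allows us to evaluate the Dedekind sums exactly.

\begin{lem}\label{lem:eval}
If $(P,x)$ is reduced, then $D(R)<\min(R/5,q')$ for $R=P$ and $R=Q$. Moreover, $E(Q)<P-2x$.
\end{lem}
\begin{proof}
Take $(\alpha,a)$ as in Lemma \ref{lem:line}. Write its coordinates $(m',b)$ as $(\sigma\beta,\sigma\gamma)$, with $\sigma=\pm1$ and $\beta\ge0$. Then
\begin{equation}\label{eq:line}
Pa=qx\alpha-\sigma\beta,\qquad P\gamma=q'x\beta-\sigma\alpha,\qquad Q\alpha=q'xa+\sigma\gamma .
\end{equation}
The integers $x,\beta,\gamma$ are positive and pairwise coprime, and $\alpha a\equiv\beta\gamma\pmod x$. Put $\nu(u)=ux-u-x$. Since the progression lies in the box,
\[
q\nu(\alpha)<P,\qquad q'\nu(\beta)<P .
\]
In particular $\beta<P$, so $a\ge\alpha$ by \eqref{eq:line} and $qx>P$.

We first list the possibilities. Suppose $\beta,\gamma\ge2$ and $\{x,\beta,\gamma\}\ne\{2,3,5\}$. Then $\frac1x+\frac1\beta+\frac1\gamma<1$, that is, $\gamma\nu(\beta)\geq\beta x+1$. Hence
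\[
q'x\beta+\alpha\ge P\gamma\ge q'(\beta x+1)+\gamma ,
\]
contradicting $\alpha\le3$. In the same way, if $\alpha\ge2$ and $\{x,\alpha,a\}\neq\{2,3,5\}$, then $\beta\ge q+a$. But $P^2<x^2qq'$ gives
\[
\beta(x-1)<x+P/q'<x+x^2/\nu(\alpha),
\]
so $\beta<6$, a contradiction.

Thus for $\alpha\ge2$, the triple $(x,\alpha,a)$ is $(2,3,5)$, $(3,2,5)$, or $(5,2,3)$. In each case $P>q$ and $\beta\gamma\equiv1\pmod x$. We exclude three configurations using \eqref{eq:line}. If $\beta=1<\gamma$, then $\gamma\ge x+1$, so $q'>P>q$. If $\gamma=1<\beta$, then $P>q'x^2$, so $P^2>x^2qq'$. If $(\beta,\gamma)=(\alpha,a)$, then $q=q'$. Four cases remain:
\begin{enumerate}
\item[(i)] $\alpha=1$, and $\beta=1$ or $\gamma=1$;
\item[(ii)] $\alpha=1$ and $\{x,\beta,\gamma\}=\{2,3,5\}$;
\item[(iii)] $\alpha\ge2$ and $\beta=\gamma=1$;
\item[(iv)] $\alpha\ge2$ and $(\beta,\gamma)=(a,\alpha)$.
\end{enumerate}

In each case $\alpha,\beta,x,P$ are pairwise coprime. Apply \eqref{eq:rad} to $\beta,\alpha x,P$ and use \eqref{eq:line}:
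\[
s(q,P)=\sigma\left(-\frac14+\frac{\beta^2+\alpha^2x^2+P^2}{12\alpha\beta xP}\right)+s(a,\alpha x)+s(\gamma x,\beta).
\]
The same formula holds with $(q,\alpha,a)$ and $(q',\beta,\gamma)$ interchanged. Put
\[
\Phi(\alpha,a)=s(a,\alpha x)-s(ax,\alpha)-s(a\alpha,x).
\]
Since $\alpha a\equiv\beta\gamma\pmod x$, subtracting gives
\[
s(q,P)-s(q',P)=\frac{\sigma(x^2-1)(\alpha^2-\beta^2)}{12\alpha\beta xP}+\Phi(\alpha,a)-\Phi(\beta,\gamma).
\]
Let $\chi=1$ if $\{x,\alpha,a\}=\{2,3,5\}$ and $\chi=0$ otherwise, and define $\chi'$ likewise from $\{x,\beta,\gamma\}$. In all our cases,
\[
\Phi(\alpha,a)=\frac{(x^2-1)(\alpha^2-1)a}{12\alpha x}-2\chi ,
\]
and similarly for $\Phi(\beta,\gamma)$. This is trivial for $\alpha=1$, and is reciprocity for $a=1$. For $\{x,\alpha,a\}=\{2,3,5\}$, both sides equal $-\frac13$, $-\frac15$, $\frac2{15}$ for $a=5,3,2$ respectively.

By \eqref{eq:line}, the integer $\rho=(\alpha a-\beta\gamma)/x$ satisfies $P\rho=q\alpha^2-q'\beta^2$ and $Q\rho=q'a^2-q\gamma^2$. Substituting \eqref{eq:line} above, and then using \eqref{eq:dual}, we obtain
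\begin{align*}
D(P)&=\tfrac{x^2-1}{24}\big(q(\alpha^2-1)-q'(\beta^2-1)\big)+P(\chi'-\chi),\\
D(Q)&=\tfrac{x^2-1}{24}\big(q(\gamma^2-1)-q'(a^2-1)\big)+Q(\chi-\chi').
\end{align*}

In case (i), $D(P)\le0$. Also $D(Q)\le0$, directly if $\gamma=1$ and by \eqref{eq:dual} if $\beta=1$. In case (iv), $\rho=0$ and $\chi=\chi'$, so both are negative.

In case (ii), for $\gamma=5,3,2$ respectively, $D(P)$ equals
\[
P-q'=\tfrac{q'-\sigma}5,\qquad P-3q'=\tfrac{q'-\sigma}3,\qquad P-8q'=-\tfrac{q'+\sigma}2 .
\]
For the first two values, $D(Q)<0$ by \eqref{eq:dual}. For the third, $7q'<P$ gives $E(P)>-\frac{24}7$. The number
\[
E(P)+\delta(x^2-1)/P=(x^2-1)\rho+24
\]
is a multiple of $8$, so it is nonnegative. Again $D(Q)<0$ by \eqref{eq:dual}.

In case (iii), $D(P)=q\nu(\alpha)-P<0$. If $x=3$ or $5$, then $D(Q)=Q-8q'=(\sigma-q')/2<0$. If $x=2$, then $D(Q)=Q-3q'=(q'+\sigma)/3$, and $P=2q'-3\sigma\ge7$.

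So whenever $D(R)>0$, either
\[
(5R,5D(R))=(6q'\pm1,\,q'\pm1)\quad\text{or}\quad(3R,3D(R))=(10q'\pm1,\,q'\pm1),
\]
with matching signs. As $q'\ge5$, this gives $D(R)<\min(R/5,q')$. If $D(Q)>0$, we are in case (iii) with $x=2$, where $E(Q)<3\le P-2x$. Otherwise $E(Q)\le0<P-2x$.
\end{proof}

\begin{rmk}
Positive values do occur. For $(q,q')=(6,5)$, the pair $(17,2)$ is solvable and $D(17)=2$. So the bound in Theorem \ref{thm:arith} cannot be replaced by $D(p)\le0$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:arith}}

\begin{proof}
Put $p_0=p$, and let $x_0$ be the least positive integer congruent to $\pm x$ modulo $p_0$. Given $(p_i,x_i)$, put
\[
p_{i+1}=(x_i^2qq'-1)/p_i .
\]
If $p_{i+1}<p_i$, let $x_{i+1}$ be the least positive integer congruent to $\pm x_i$ modulo $p_{i+1}$, and continue. The process stops at the first index $l$ with $p_{l+1}\ge p_l$. Write $P=p_l$ and $Q=p_{l+1}$. By Lemma \ref{lem:dual}, every $(p_i,x_i)$ with $i\le l$ is solvable.

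For $0\le i<l$ we have $\vartheta(p_i)=\vartheta(p_{i+2})$ and
\[
p_i-p_{i+2}=qq'w_i,\qquad w_i=\frac{x_i^2-x_{i+1}^2}{p_{i+1}}\ge0 .
\]
Since $\varphi(p_i)-\varphi(p_{i+2})\ge w_i$, equation \eqref{eq:E} gives
\begin{equation}\label{eq:step}
E(p_i)\le E(p_{i+2})-w_i .
\end{equation}
If $x_l=1$, then $qq'\equiv1$ modulo $P$ and modulo $Q$. So $E(P)=E(Q)=0$, and \eqref{eq:step} gives $D(p)\le0$.

Assume then that $x_l\ge2$. Every $x_i$ is then at least $2$, and $(P,x_l)$ is reduced. If $w_i>0$, then $x_i\ge p_{i+1}-x_{i+1}$, so
\[
w_i\ge p_{i+1}-2x_{i+1}.
\]

If $l=0$, or if $l=1$ and $w_0=0$, then $p$ is $P$ or $Q$, and Lemma \ref{lem:eval} gives the result. If $l=1$ and $w_0>0$, then $E(p)\le E(Q)-(P-2x_l)<0$ by the same lemma.

Finally, let $l\ge2$. By \eqref{eq:step} and Lemma \ref{lem:eval},
\[
E(p_2)\le\max(E(P),E(Q))<5 .
\]
Since $p_0>p_2$, we have $w_0>0$. Since $p_1>p_2$, we have $p_1^2\ge x_1^2qq'$, so $p_1>5x_1$. Therefore $w_0>3x_1\ge6$, and \eqref{eq:step} gives $E(p)<0$. In every case $D(p)<\min(p,q)$.
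\end{proof}

\end{document}
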